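\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hm}{\mathcal{H}}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\mass}{\mathbf{M}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\SF}{\mathbf{SF}}
\newcommand{\vare}{\varepsilon}
\newcommand{\rstr}{\mathbin{\llcorner}}
\newcommand{\diam}{\operatorname{Diam}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\set}{\operatorname{set}}
\newcommand{\Fill}{\operatorname{Fill}}
\newcommand{\Tet}{\operatorname{Tet}}
\newcommand{\Sep}{\operatorname{Sep}}

\begin{document}

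\title[A Sharp Tetrahedral Compactness Theorem]{The Tetrahedral Property with Degenerating Constants and a Sharp Compactness Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the constant in Sormani's Tetrahedral Compactness Theorem may tend to zero with the radius. Suppose that closed oriented $m$-manifolds of bounded volume have tetrahedral integrals at least $\phi(r)r^m$, with $\phi$ nondecreasing. If $\int_0\phi(r)^{(m-1)/m}\,dr/r$ diverges, then a subsequence has a countably $\hm^m$ rectifiable Gromov-Hausdorff limit, which agrees with the intrinsic flat limit up to a null set. If the integral converges, the limit need not even have $\sigma$-finite $\hm^m$ measure. We also show that the separation $Cr$ in the pointwise tetrahedral property can be replaced by any positive function of $r$. In that case the two limits agree exactly and have weight one.
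\end{abstract}

\maketitle

\section{Introduction}

We begin with two ways of measuring how well separated the intersection points of $m$ spheres are. Throughout, $m\ge2$, all manifolds $M$, $M_j$ are closed, connected, oriented Riemannian $m$-manifolds, $B(p,r)$ is an open ball, and $\rho_p=d(p,\cdot)$.

\begin{defn}\label{defn-tet}
For $q=(q_1,\dots,q_{m-1})$ with $q_i\in\partial B(p,r)$ and $t\in\R^{m-1}$, let
\[
P(p,r,q,t)=\{x\in M:\ \rho_p(x)=r,\ \rho_{q_i}(x)=t_i\text{ for }i=1,\dots,m-1\}.
\]
Let $h(p,r,q,t)$ be the infimum of the distances between distinct points of this set, and put $h=0$ if it has fewer than two points. For $\eta>0$ define
\[
\Tet(p,r)=\sup_q\int_{\R^{m-1}}h(p,r,q,t)\,dt,\qquad
\Sep_\eta(p,r)=\sup_q\mathcal L^{m-1}\{t:\ h(p,r,q,t)\ge\eta\}.
\]
\end{defn}

The function $h$ is due to Sormani \cite{S}. Her $C,\beta$-tetrahedral property asks that, for some $q$, we have $h\ge Cr$ on the cube $[(1-\beta)r,(1+\beta)r]^{m-1}$. Its integral version asks this only of the average of $h$ over the cube. Since $h\le2r$, either one implies
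\begin{equation}\label{old}
\Tet(p,r)\ge C(2\beta)^{m-1}r^m\qquad\text{and}\qquad \Sep_{Cr/2}(p,r)\ge \tfrac C4(2\beta r)^{m-1}.
\end{equation}

The Tetrahedral Compactness Theorem was announced in \cite{S} and proven by Portegies and Sormani \cite[Theorem 5.2]{PS}. It concerns sequences of bounded volume which have either property, with fixed $C$ and $\beta$, at all points and all small radii. Such a sequence has a subsequence whose Gromov-Hausdorff and intrinsic flat limits exist and agree. N\'u\~nez-Zimbr\'on and Perales \cite{NP} extended this to cubes $[\alpha r,\beta r]^{m-1}$, again with constants independent of $r$. We allow the constants to degenerate as $r\to0$, and seek the following conclusion.

\begin{defn}\label{defn-conv}
A sequence $M_j$ \emph{subconverges rectifiably} if a subsequence converges in the Gromov-Hausdorff sense to a compact space $Y$ and in the intrinsic flat sense to an integral current space $(X,d,T)$, where $X$ is a dense subset of $Y$ and
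\[
\hm^m(Y\setminus X)=0,\qquad 0<\hm^m(Y)\le m^{m/2}\sup_j\vol(M_j).
\]
In particular, $Y$ is the completion of $X$ and is countably $\hm^m$ rectifiable.
\end{defn}

Our main theorem gives the exact rate at which the tetrahedral integral may decay.

\begin{thm}\label{thm-main}
Let $\phi:(0,r_0]\to(0,1]$ be nondecreasing, and consider the conditions
\begin{gather}
\Tet(p,r)\ge\phi(r)\,r^m,\label{tet}\\
\int_0^{r_0}\phi(r)^{\frac{m-1}{m}}\,\frac{dr}{r}=\infty.\label{dini}
\end{gather}
\begin{enumerate}
\item[(a)] Suppose \eqref{dini} holds. If $\vol(M_j)\le V_0$ and \eqref{tet} holds for all $j$, $p\in M_j$ and $r\le r_0$, then $M_j$ subconverges rectifiably.
\item[(b)] Suppose \eqref{dini} fails. Then there are $r_1>0$ and manifolds $M_j$ of bounded volume, satisfying \eqref{tet} for all $p\in M_j$ and $r\le r_1$, which converge in the Gromov-Hausdorff sense to a space on which $\hm^m$ is not $\sigma$-finite. This limit is not countably $\hm^m$ rectifiable.
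\end{enumerate}
\end{thm}

For instance, $\phi(r)=(\log\frac1r)^{-a}$ forces rectifiability if and only if $a\le m/(m-1)$. The null set $Y\setminus X$ can be nonempty whenever $\phi(r)\to0$; see Example~\ref{ex-cusp}.

If the set of good parameters $t$ keeps its relative size, then the separation needs no rate at all.

\begin{thm}\label{thm-gap}
Let $\kappa>0$ and let $\eta:(0,r_0]\to(0,\infty)$ be any function. Suppose that $\vol(M_j)\le V_0$ and
\[
\Sep_{\eta(r)}(p,r)\ge\kappa r^{m-1}\qquad\text{for all }j,\ p\in M_j,\ r\le r_0.
\]
Then $M_j$ subconverges rectifiably with $X=Y$. The limit current has weight one almost everywhere, and $\|T\|(B(p,r))\ge\kappa r^m/m$ for all $p\in Y$ and $r\le r_0$.
\end{thm}

By \eqref{old}, this contains both forms of the original theorem, and the same computation covers the cubes of \cite{NP}. It adds the statement about the weight. In the pointwise form it allows an arbitrary function $C(r)>0$, and the mass bound $(2\beta)^{m-1}r^m/m$ does not involve $C$.

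The separation and the size of the parameter set may also degenerate at different rates.

\begin{thm}\label{thm-two}
Let $C,\sigma:(0,r_0]\to(0,1]$ be nondecreasing with $C\le\sigma$. Define
\[
R_0=\frac{r_0}2,\qquad R_{k+1}=\frac{C(R_k)}{2\sigma(R_k)}\,R_k,
\]
and assume that $\sum_k\sigma(R_k)^{m-1}=\infty$. If $\vol(M_j)\le V_0$ and
\[
\Sep_{C(r)r}(p,r)\ge(\sigma(r)r)^{m-1}\qquad\text{for all }j,\ p\in M_j,\ r\le r_0,
\]
then $M_j$ subconverges rectifiably.
\end{thm}

\begin{rmrk}
Theorem~\ref{thm-two} applies, for example, to $C(r)=r$ and $\sigma(r)=(\log\log\frac1r)^{-1/(m-1)}$. When $C/\sigma$ is bounded away from zero, its hypothesis reads $\int_0\sigma^{m-1}\,dr/r=\infty$, and Example~\ref{ex-tree} with $b=\sigma$ shows that this is sharp.

Two finer questions remain open. We do not know whether Theorem~\ref{thm-two} is sharp when $C/\sigma\to0$. Also, the manifolds in Theorem~\ref{thm-main}(b) have Sormani's integral property with $C=\phi(r)$ and $\beta=1-\phi(r)^{1/m}$. We do not know whether \eqref{dini} remains necessary if $\beta$ is held fixed and only $C$ varies.
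\end{rmrk}

\section{Examples}

Our examples are boundaries of thickened trees. To verify the tetrahedral property in them we use a local criterion. Call $x\in M$ \emph{$L$-regular} if it is the center of a chart, defined on the Euclidean ball of radius $L$, in which the metric is the identity matrix at $x$ and the first derivatives of its coefficients are bounded by $1/L$. This condition persists when $L$ is decreased.

\begin{lem}\label{lem-local}
There are $c_0,\theta\in(0,\frac12]$, depending only on $m$, with the following property. Let $0<L\le r$, and let $\gamma:[0,r+L]\to M$ be a unit speed minimizing geodesic from $p$ such that $\gamma(r)$ is $L$-regular. Put $\ell=\theta L$. Then for some $q$,
\[
h(p,r,q,t)\ge c_0\ell\qquad\text{for all }t\in[(1-c_0)\ell,(1+c_0)\ell]^{m-1}.
\]
\end{lem}

\begin{proof}
On $\R^m$ consider the proper map $G(y)=(|y-e_1|,\dots,|y-e_{m-1}|,y_m)$. The preimage of $v=(1,\dots,1,0)$ consists of $0$ and $\frac2{m-1}v$, and $DG$ is invertible at both points. Around each of these two points $y^*$ fix a small closed ball on which $\|DG(y^*)^{-1}DG-I\|\le\frac14$. We take the two balls disjoint and missing the $e_i$.

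Suppose that Lipschitz maps $G_n$ converge to $G$ locally uniformly, and that $DG_n\to DG$ in $L^\infty$ on the two balls. For large $n$ we have $\|DG(y^*)^{-1}DG_n-I\|\le\frac12$ there. So $G_n$ is injective on each ball, and the image of each ball contains a fixed neighborhood of $v$. Since $G$ is proper, there is $c_0\in(0,\frac12]$, depending only on $G$, such that the following holds for large $n$. Every point within $c_0$ of $v$ in the maximum norm has exactly two $G_n$-preimages in $\{|y|\le4\}$, and they are at least $2c_0$ apart.

Suppose now that the lemma fails for this $c_0$ and every $\theta=1/n$. Rescale the counterexamples so that $\ell=1$ and $L=n$. In the given charts the metrics converge in $C^1_{\rm loc}$ to the Euclidean metric. Hence distances converge locally uniformly, and geodesics subconverge in $C^1_{\rm loc}$ to straight lines. After passing to a subsequence and rotating, $\gamma_n(r_n+s)\to se_m$. The functions $u_n=\rho_{p_n}-r_n$ satisfy
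\[
s-d(y,\gamma_n(r_n+s))\le u_n(y)\le d(y,\gamma_n(r_n-s))-s\qquad(0\le s\le n).
\]
Letting $n\to\infty$ and then $s\to\infty$ shows that $u_n\to y_m$ locally uniformly. By the intermediate value theorem there are points $q_{n,i}\to e_i$, $i<m$, with $u_n(q_{n,i})=0$. Then $G_n=(\rho_{q_{n,1}},\dots,\rho_{q_{n,m-1}},u_n)\to G$ locally uniformly.

Where a distance function is differentiable, its negative gradient is the initial velocity of a geodesic to the base point, along which it decreases at unit speed. Any limit of these geodesics is a segment along which the corresponding component of $G$ decreases at unit speed. This determines the direction of the segment, so $DG_n\to DG$ in $L^\infty$ on the two balls. Finally, if $t_1\le\frac32$ and $n$ is large, all of $P(p_n,r_n,q_n,t)$ lies in the part $\{|y|\le4\}$ of the chart. Thus the lemma holds for large $n$, a contradiction.
\end{proof}

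We now fix finitely many model pieces, each with a metric that is a product near its boundary. For $n\in\{1,2^m,2^{m+1}\}$ and $\tau\in\{\frac12,\frac14\}$, the \emph{junction} $J(n,\tau)$ is $S^m$ minus $n+1$ open discs. One of its boundary components is a round sphere of radius $1$, and the other $n$ are round spheres of radius $\tau$. The \emph{cap} is a disc bounded by a round sphere of radius $1$.

Suppose that for $k\ge k_0$ we are given $n_k\in\{1,2^m,2^{m+1}\}$ and radii $\delta_k\le2^{-k-1}$ with $\delta_{k+1}/\delta_k\in\{\frac12,\frac14\}$. A \emph{block of generation $k$} is a round cylinder of radius $\delta_k$ and length $2^{-k}$, followed by $J(n_k,\delta_{k+1}/\delta_k)$ scaled by $\delta_k$. The free end of the cylinder is its \emph{entrance}. Glue two blocks of generation $k_0$ along their entrances. Then attach a block of the next generation, by its entrance, to each free boundary sphere, and repeat. For $j>k_0$, let $M_j$ be the manifold obtained by stopping at generation $j$, with caps in place of the last junctions.

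Since there are finitely many models, there are $D\ge1$ and $c_1\in(0,1]$, depending only on the models, with the following properties. A block of generation $k$ has intrinsic diameter at most $D2^{-k}$ and volume at most $D2^{-k}\delta_k^{m-1}$, and all its points are $c_1\delta_k$-regular in $M_j$.

The \emph{branch} of a block of generation $k>k_0$ is the open set consisting of the block, without its entrance, and all its descendants. We claim that
\begin{equation}\label{branch}
\text{a minimizing geodesic meets only branches containing one of its endpoints.}
\end{equation}
Indeed, the axial speed of a geodesic in a cylinder is constant. An arc that enters and leaves a branch therefore crosses its first cylinder twice. Its length is at least $2\cdot2^{-k}$, which exceeds the diameter $\pi\delta_k$ of the entrance.

By \eqref{branch}, the union $\Omega_j$ of the blocks of generations less than $j$ inherits the same distance from every $M_i$ with $i\ge j$. It is $2D2^{-j}$-dense in each of them. So the $M_j$ converge in the Gromov-Hausdorff sense to the completion $Y$ of $\bigcup_j\Omega_j$.

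\begin{prop}\label{prop-tubes}
Let $b:(0,r_0]\to(0,1]$ be nondecreasing with $b(r)\to0$ as $r\to0$. There are $k_0$ and admissible radii $\delta_k=a_k2^{-k}$, with $a_k\downarrow0$, such that the following holds for any choice of the $n_k$. For all $j$, $p\in M_j$ and $r\le2^{-k_0-1}$ there is $q$ with
\[
h(p,r,q,\cdot)\ge b(r)r\quad\text{on a cube of side }2b(r)r\text{ contained in }[b(r)r,r]^{m-1}.
\]
Moreover, if $\int_0b^{m-1}\,dr/r<\infty$, then $\sum_k a_k^{m-1}<\infty$.
\end{prop}

\begin{proof}
Put $b_k=\frac{2D}{c_0\theta c_1}\,b(2D2^{-k})$, and take $k_0$ so large that $b_{k_0}$ is defined and at most $\frac12$. Let $a_{k_0}=\frac12$. Let $a_{k+1}=a_k/2$ if $a_k/2\ge b_{k+1}$, and $a_{k+1}=a_k$ otherwise. Then $a_k\ge b_k$ and $a_{k+1}\le\max\{a_k/2,2b_{k+1}\}$. Hence $a_k\to0$, and $\sum a_k^{m-1}$ converges if $\sum b_k^{m-1}$ does.

The first two cylinders together have length $2\cdot2^{-k_0}$. So one of their outer ends contains a point $o$ with $d(p,o)\ge2^{-k_0}\ge2r$. Let $\gamma$ be a minimizing geodesic from $p$ to $o$, and let $k$ be the least generation of a block containing $\gamma(r)$. If $k>k_0$, then \eqref{branch} places $p$ in the branch of that block, and so $r\le\sum_{i\ge k}D2^{-i}=2D2^{-k}$. The same bound is trivial if $k=k_0$. Therefore
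\[
L:=\frac{b(r)r}{c_0\theta}\le\frac{c_1a_k}{2D}\,r\le\min\{r,c_1\delta_k\}.
\]
Now apply Lemma~\ref{lem-local}, in which $c_0\ell=b(r)r$ and $2b(r)r\le\ell\le r/2$.
\end{proof}

\begin{example}[Proof of Theorem~\ref{thm-main}(b)]\label{ex-tree}
Suppose \eqref{dini} fails. Apply Proposition~\ref{prop-tubes} with $b=\phi^{1/m}$, so that \eqref{tet} holds for $r\le2^{-k_0-1}$ and $\sum a_k^{m-1}<\infty$. Let $N_k$ be the number of blocks of generation $k$, and put $\lambda_k=2^{-mk}N_k$. Take $n_k=2^{m+1}$ for $k$ in a sufficiently sparse infinite set, and $n_k=2^m$ otherwise. Then $\lambda_k\uparrow\infty$, while
\[
\vol(M_j)\le D\sum_k\lambda_ka_k^{m-1}<\infty.
\]
Each infinite descending chain of blocks determines a point of $Y$. Two chains that use different blocks of generation $k$ determine points at least $2^{-k}$ apart. Let $\mu$ be the probability measure on these points that gives mass $1/N_k$ to the chains through each block of generation $k$. It has no atoms, and if $2^{-k-1}\le\diam E<2^{-k}$, then
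\[
\mu(E)\le1/N_k\le2^m\lambda_k^{-1}(\diam E)^m.
\]
As $\lambda_k\to\infty$, the measure $\mu$ vanishes on every set of finite $\hm^m$ measure. Hence $\hm^m$ is not $\sigma$-finite on $Y$.
\end{example}

\begin{example}\label{ex-cusp}
Let $\phi$ be any nondecreasing function with $\phi(r)\to0$. Take $b=\phi^{1/m}$ and $n_k=1$ for all $k$. The volumes are bounded and \eqref{tet} holds for small $r$. For $j>k$, a ball of radius $2^{-k}$ centered in a cap of $M_j$ has volume at most $2Da_k^{m-1}2^{-mk}$. By lower semicontinuity of mass, the limit current has density zero at the two tips of $Y$. These points do not belong to the intrinsic flat limit.
\end{example}

\section{Intrinsic Flat Convergence}

Sormani and Wenger \cite{SW2} built the intrinsic flat distance on the currents of Ambrosio and Kirchheim \cite{AK}. In \cite{SW1} they showed that it gives the same limit as Gromov-Hausdorff convergence under linear local contractibility, and for noncollapsed sequences with nonnegative Ricci curvature. In an appendix to that paper, Schul and Wenger showed that a nonlinear contractibility function can give an unrectifiable limit. General lower Ricci bounds are treated in \cite{MP}.

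The proofs in \cite{SW1,PS,NP} bound the density of the limit current from below at each point. Example~\ref{ex-cusp} rules this out in our setting. Instead we split the limit current into cycles that each live at one scale, and show that each of them can account for the size of spheres only at essentially one scale.

We work in $Z=\ell^\infty$, with coordinates $z_0,z_1,\dots$. We write $\I_k(Z)$ for the integral $k$-currents, $\mass$ for mass, and $\set(T)$ for the set where $\|T\|$ has positive lower density. The following facts will be used.

\begin{enumerate}
\item[(F1)] \cite[Theorems 5.6, 5.7]{AK} Let $S$ be an integer rectifiable $k$-current, and let $F:Z\to\R^l$, $l\le k$, have $1$-Lipschitz components. For almost every $t$ the slice $\langle S,F,t\rangle$ is integer rectifiable, is supported in $\spt S\cap F^{-1}(t)$, and is additive in $S$. For Borel $E\subset\R^l$,
\[
\int_E\mass(\langle S,F,t\rangle)\,dt\le\|S\|(F^{-1}(E)).
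\]
If $S$ is integral, so are almost all its slices, and $\partial\langle S,F,t\rangle=(-1)^l\langle\partial S,F,t\rangle$ for $l<k$. For $l=1$ they equal $\partial(S\rstr\{F\le t\})-(\partial S)\rstr\{F\le t\}$.

\item[(F2)] \cite[Theorems 4.6, 9.5 and \S1]{AK} If $T\in\I_m(Z)$, then $X=\set(T)$ is countably $\hm^m$ rectifiable and carries $\|T\|$. Also $\|T\|\ll\hm^m$ and $\hm^m(X)\le m^{m/2}\mass(T)$. If a finite Borel measure $\mu$ has positive upper $m$-density at every point of a Borel set $E$ with $\mu(E)=0$, then $\hm^m(E)=0$.

\item[(F3)] \cite[\S2.2, Corollary 1.3]{W1} If a cycle $S\in\I_k(Z)$, $k\ge1$, is supported in $\bar B(v,R)$, then the cone over $S$ with vertex $v$ is an integral current with boundary $S$ and mass at most $(k+1)R\,\mass(S)$. Every cycle $S\in\I_k(Z)$ bounds an integral current of mass at most $\gamma_k\mass(S)^{(k+1)/k}$.

\item[(F4)] \cite[Proposition 3.1 and the proof of Theorem 1.2]{W1} There is $\Lambda=\Lambda(m)\ge1$ such that every cycle $S\in\I_m(Z)$ is a sum of finitely or countably many integral cycles $T_i$ with
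\[
\diam(\spt T_i)\le\Lambda\,\mass(T_i)^{1/m},\qquad\sum_i\mass(T_i)\le\Lambda\,\mass(S).
\]
This decomposition of Wenger develops an idea of Gromov \cite{G2}.

\item[(F5)] \cite[Theorem 1.4]{W2} If cycles $T_j\in\I_m(Z)$ of bounded mass converge weakly to $T\in\I_m(Z)$, then $T_j-T=\partial U_j$ with $U_j\in\I_{m+1}(Z)$ and $\mass(U_j)\to0$.

\item[(F6)] \cite{H}, \cite[Theorem 8.17]{Ma} A compact metric space of positive $\hm^m$ measure carries a nonzero finite Borel measure $\nu$ with $\nu(E)\le(\diam E)^m$ for all sets $E$ of sufficiently small diameter.
\end{enumerate}

\begin{defn}
For a cycle $T\in\I_m(Z)$ put $\Sigma_T(p,r)=\langle T,\rho_p,r\rangle$. For a cycle $\Sigma\in\I_{m-1}(Z)$ and $\eta>0$, let
\begin{align*}
\Fill(\Sigma)&=\inf\{\mass(W):\ \Sigma=\partial W\},\\
\Fl_\eta(\Sigma)&=\inf\{\mass(A)+\eta^{-1}\mass(W):\ \Sigma=A+\partial W\},
\end{align*}
where $A\in\I_{m-1}(Z)$ and $W\in\I_m(Z)$. For a manifold $M$ we write $\Sigma_M(p,r)$ for the slice of its fundamental cycle under a distance preserving embedding in $Z$.
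\end{defn}

The numbers $\Fill(\Sigma_M(p,r))$ and $\Fl_\eta(\Sigma_M(p,r))$ do not depend on the embedding, since isometries between subsets of $Z$ extend to $1$-Lipschitz maps of $Z$. The flat norm $\Fl_\eta$ measures the area of $\Sigma$ that is visible at resolution $\eta$. Theorems~\ref{thm-main}(a) and~\ref{thm-two} will both follow from the next result.

\begin{thm}\label{thm-flat}
Let $\kappa>0$, and let $R_k,w_k,\eta_k$ be positive numbers with
\begin{equation}\label{scales}
R_k\to0,\qquad 2w_{k+1}\le\eta_k\le w_k,\qquad\sum_k(w_k/R_k)^{m-1}=\infty.
\end{equation}
Suppose that $\vol(M_j)\le V_0$, and that for all $j$, $k$ and $p\in M_j$,
\[
\Fl_{\eta_k}(\Sigma_{M_j}(p,r))\ge\kappa w_k^{m-1}\qquad\text{for almost every }r\in[R_k,2R_k].
\]
Then $M_j$ subconverges rectifiably.
\end{thm}

We first pass to the limit. The following lemma is a form of the continuity of spheres used in \cite{SW1,PS}.

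\begin{lem}\label{lem-limit}
Suppose that $\vol(M_j)\le V_0$ and $\inf_j\inf_{p\in M_j}\vol(B(p,r))>0$ for every $r>0$. Then a subsequence embeds isometrically in the hyperplane $\{z_0=0\}$ so that the following hold.
\begin{enumerate}
\item[(i)] The $M_j$ converge in the Hausdorff sense to a compact set $Y$.
\item[(ii)] They converge in the intrinsic flat sense to $(\set(T),d,T)$, where $T$ is an integral cycle with $\spt T\subset Y$ and $\mass(T)\le V_0$.
\item[(iii)] If $p_j\in M_j$ and $p_j\to p$, then for almost every $r$ there are $W_j\in\I_m(Z)$ with
\[
\Sigma_{M_j}(p_j,r)=\Sigma_T(p,r)+\partial W_j,\qquad\liminf_{j\to\infty}\mass(W_j)=0.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For each $r$, the number of disjoint $r$-balls in $M_j$ is uniformly bounded. By connectedness, so is the diameter. Gromov's theorem \cite{G1} embeds a subsequence in a common compact space, in which it converges in the Hausdorff sense. Embed that space in $\{z_0=0\}$.

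By \cite[Theorems 5.2, 8.5]{AK}, a further subsequence of the fundamental cycles $T_j$ converges weakly to an integral cycle $T$. It is supported in $Y$ and has mass at most $V_0$. With $U_j$ as in (F5), we get (ii). For (iii) put
\[
W_j=T_j\rstr\{\rho_{p_j}\le r\}-T_j\rstr\{\rho_p\le r\}-\langle U_j,\rho_p,r\rangle.
\]
By (F1) this has the required boundary. The two balls differ only where $|\rho_p-r|\le d(p,p_j)$, so
\[
\int_0^\infty\mass(W_j)\,dr\le2d(p,p_j)V_0+\mass(U_j)\to0.
\]
Fatou's lemma completes the proof.
\end{proof}

The main step is the following estimate, whose last part is a summation in the style of the Marcinkiewicz integral.

\begin{prop}\label{prop-null}
Let $Y\subset\{z_0=0\}$ be compact, and let $T\in\I_m(Z)$ be a cycle supported in $Y$. Assume \eqref{scales}, and suppose that for all $p\in Y$ and all $k$,
\begin{equation}\label{limit-bound}
\Fl_{\eta_k}(\Sigma_T(p,r))\ge\kappa w_k^{m-1}\qquad\text{for almost every }r\in[R_k,2R_k].
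\end{equation}
Then $\hm^m(Y\setminus\set(T))=0$.
\end{prop}

\begin{proof}
Let $\vare>0$ be a constant depending only on $m$, to be fixed in Step 3. The sets
\[
K_n=\{p\in Y:\ \|T\|(B(p,s))\le\vare s^m\text{ for all }s\le1/n\}
\]
are compact. At points of $Y$ outside their union, $\|T\|$ has positive upper density. By (F2), almost all such points lie in $\set(T)$. It therefore suffices to prove that $\hm^m(K_n)=0$ for every $n$. Suppose that $\hm^m(K_n)>0$.

\smallskip
\noindent\emph{Step 1: a piece of large content.}
Let $\mathcal C_\tau(E)$ be the infimum of $\sum(\diam E_i)^m$ over countable covers of $E$ by sets of diameter at most $\tau$. Put $\tau=1/(5n)$. We claim that there is a compact $E\subset K_n$ with
\[
0<s:=\diam E\le\tau,\qquad\mathcal C_\infty(E)>s^m/2.
\]
Indeed, $\mathcal C_\tau=\mathcal C_\infty$ on sets of diameter at most $\tau$. If there were no such $E$, subadditivity would give $\mathcal C_\tau(K_n)\le\frac12\mathcal C_\tau(K_n)<\infty$. Then $\mathcal C_\tau(K_n)=0$, and so $\hm^m(K_n)=0$.

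\smallskip
\noindent\emph{Step 2: localization.}
Fix $p_0\in E$. By (F1) there is $s'\in(4s,5s)$ such that $\Sigma=\Sigma_T(p_0,s')$ is integral and $\mass(\Sigma)\le5^m\vare s^{m-1}$. Let $V$ be the cone over $\Sigma$ with vertex $v=p_0+4se_0$. For $z\in\spt\Sigma$ and $u\in[0,1]$,
\[
d\big((1-u)z+uv,\,p_0\big)=\max\{(1-u)s',4us\}\ge2s.
\]
Thus the cycle $T'=T\rstr\{\rho_{p_0}\le s'\}-V$ agrees with $T$ on $B(p_0,2s)$. In particular, $\Sigma_{T'}(p,r)=\Sigma_T(p,r)$ for $p\in E$ and $r<s$. By (F3),
\[
\mass(T')\le5^m(1+5m)\,\vare s^m.
\]

\smallskip
\noindent\emph{Step 3: decomposition.}
Write $T'=\sum T_i$ as in (F4), omitting zero terms. Put $\delta_i=\Lambda\mass(T_i)^{1/m}$, choose $y_i\in\spt T_i$, and let $S_i$ be the cone over $T_i$ with vertex $y_i$. Both $T_i$ and $S_i$ are supported in $\bar B(y_i,\delta_i)$, and
\[
\mass(T_i)\le\delta_i^m,\qquad\mass(S_i)\le(m+1)\delta_i^{m+1},\qquad\sum_i\delta_i^m\le\Lambda^{m+1}\mass(T').
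\]
We fix $\vare$ so small that these bounds give $\sum(4\delta_i)^m\le s^m/2$. Then the compact set
\[
K=E\setminus\bigcup_iB(y_i,2\delta_i)
\]
has $\mathcal C_\infty(K)>0$, and hence positive $\hm^m$ measure. Let $\nu$ be a measure on $K$ as in (F6).

\smallskip
\noindent\emph{Step 4: one scale.}
Fix $p\in K$, and fix $k$ so large that $2R_k<s$. By (F1), for almost every $r<s$,
\[
\Sigma_T(p,r)=\sum_i\langle T_i,\rho_p,r\rangle,\qquad\langle T_i,\rho_p,r\rangle=-\partial\langle S_i,\rho_p,r\rangle,
\]
and the masses of the slices of the $T_i$ and of the $S_i$ are summable over $i$. Let $\chi_i$ be the indicator function of $\{r:|r-d(p,y_i)|\le\delta_i\}$. The slices of $T_i$ and $S_i$ vanish where $\chi_i=0$. Define
\[
f_i(r)=\begin{cases}
\eta_k^{-1}\mass(\langle S_i,\rho_p,r\rangle)&\text{if }\delta_i\le\eta_k,\\
\mass(\langle T_i,\rho_p,r\rangle)&\text{if }\eta_k<\delta_i\le w_k,\\
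\kappa w_k^{m-1}\chi_i(r)&\text{if }\delta_i>w_k.
\end{cases}
\]
We claim that
\begin{equation}\label{split}
\kappa w_k^{m-1}\le\sum_if_i(r)\qquad\text{for almost every }r\in[R_k,2R_k].
\end{equation}
This is clear if $\chi_i(r)=1$ for some index of the third kind. Otherwise $\Sigma_T(p,r)=A+\partial W$, where $A$ is the sum of the $\langle T_i,\rho_p,r\rangle$ of the second kind and $-W$ is the sum of the $\langle S_i,\rho_p,r\rangle$ of the first kind. Both are integral currents, so \eqref{split} follows from \eqref{limit-bound}.

In each of the three cases,
\[
\int f_i(r)\,dr\le c\,\delta_i^m\alpha_k(\delta_i),\qquad\text{where }\ \alpha_k(\delta)=\min\Big\{\frac\delta{\eta_k},\,1,\,\Big(\frac{w_k}\delta\Big)^{m-1}\Big\}
\]
and $c=\max\{m+1,2\kappa\}$. Moreover $\delta_i\le d(p,y_i)/2$, because $p\in K$. So $f_i$ vanishes on $[R_k,2R_k]$ unless $d(p,y_i)\le4R_k$. Integrating \eqref{split} gives
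\[
\kappa w_k^{m-1}R_k\le c\sum_{i:\ d(p,y_i)\le4R_k}\delta_i^m\alpha_k(\delta_i)\qquad\text{for every }p\in K.
\]
For large $k$ we have $\nu(\bar B(y_i,4R_k))\le(8R_k)^m$ for all $i$. Integrating in $p$ with respect to $\nu$, we obtain
\begin{equation}\label{one-scale}
\kappa\,\nu(K)\,(w_k/R_k)^{m-1}\le8^mc\sum_i\delta_i^m\alpha_k(\delta_i).
\end{equation}

\smallskip
\noindent\emph{Step 5: summing over scales.}
By \eqref{scales}, the intervals $(\eta_k,w_k]$ are disjoint, and both $\eta_k$ and $w_k$ decrease by a factor of at least two at each step. Fix $\delta>0$. The terms of $\sum_k\alpha_k(\delta)$ with $\delta\le\eta_k$ add up to at most $2$, and so do those with $\delta>w_k$. At most one other term occurs. Hence $\sum_k\alpha_k(\delta)\le5$.

The sum over $k$ of the right side of \eqref{one-scale} is therefore at most $5\cdot8^mc\sum\delta_i^m<\infty$. The sum of the left side diverges by \eqref{scales}, a contradiction.
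\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-flat}]
Since $\mass\ge\Fl_{\eta_k}$, (F1) gives $\vol(B(p,2R_k))\ge\kappa w_k^{m-1}R_k$ in every $M_j$. So Lemma~\ref{lem-limit} applies. In the notation of its part (iii),
\[
\Fl_{\eta_k}(\Sigma_{M_j}(p_j,r))\le\Fl_{\eta_k}(\Sigma_T(p,r))+\eta_k^{-1}\mass(W_j).
\]
Hence \eqref{limit-bound} holds at every $p\in Y$. In particular, $\Sigma_T(p,r)\ne0$ for arbitrarily small $r$, so $Y=\spt T$. By (F2), the set $X=\set(T)$ is dense in $Y$ and $0<\hm^m(X)\le m^{m/2}\sup_j\vol(M_j)$. Proposition~\ref{prop-null} gives $\hm^m(Y\setminus X)=0$.
\end{proof}

\begin{cor}\label{cor-fill}
Let $\phi:(0,r_0]\to(0,1]$ be nondecreasing and satisfy \eqref{dini}. Suppose that $\vol(M_j)\le V_0$ and
\[
\Fill(\Sigma_{M_j}(p,r))\ge\phi(r)r^m
\]
for all $j$, all $p\in M_j$ and almost every $r\le r_0$. Then $M_j$ subconverges rectifiably.
\end{cor}

\begin{proof}
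For $k\ge1$ let $R_k=2^{-k}r_0$ and $\eta_k=w_k=\phi(R_k)^{1/m}R_k$. Monotonicity and \eqref{dini} give \eqref{scales}. Suppose that $\Sigma_{M_j}(p,r)=A+\partial W$, where $r\in[R_k,2R_k]$ satisfies the hypothesis. Then $A$ is a cycle, so (F3) yields
\[
w_k^m\le\gamma_{m-1}\mass(A)^{m/(m-1)}+\mass(W).
\]
One of the two terms is at least $w_k^m/2$. Thus $\mass(A)+w_k^{-1}\mass(W)\ge\kappa w_k^{m-1}$, with $\kappa>0$ depending only on $m$. Now apply Theorem~\ref{thm-flat}.
\end{proof}

\begin{rmrk}
Slicing a filling shows that the sliced filling volumes of \cite{S,PS} satisfy $\SF_k(p,r)\le\Fill(\Sigma_M(p,r))$ for almost every $r$. So Corollary~\ref{cor-fill} also applies under the hypothesis $\SF_k(p,r)\ge\phi(r)r^m$.

The Sliced Filling Compactness Theorem is announced in \cite[Theorem 3.3]{S} with an arbitrary positive lower bound $C(r)$, while \cite[Theorem 5.2]{PS} uses it with $C(r)$ a multiple of $r^m$. Some growth condition is indeed needed. Since $\SF_{m-1}\ge\Tet$ for almost every $r$, as in the proof of Lemma~\ref{lem-tet} below, Example~\ref{ex-tree} shows that \eqref{dini} is the exact condition for $k=m-1$.
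\end{rmrk}

\section{Tetrahedral Property}

It remains to bound flat norms of spheres from below in terms of $h$. The case $A=A'=0$ of the next lemma is essentially the estimate of \cite{S,PS}. The term $A$ is what removes the need for a rate of separation, and $A'$ will control the weight.

\begin{lem}\label{lem-tet}
Let $M\subset Z$ be isometrically embedded and let $p\in M$. For almost every $r$ the following holds. Suppose that
\[
\Sigma_M(p,r)=A+nA'+\partial W,
\]
where $n\ge2$ is an integer, $A$ and $A'$ are integer rectifiable $(m-1)$-currents, and $W\in\I_m(Z)$. Then for every $q$ and every $\eta>0$,
\begin{equation}\label{tet-flat}
\int_{\R^{m-1}}\min\{h(p,r,q,t),\eta\}\,dt\le\eta\,\mass(A)+\mass(W).
\end{equation}
In particular,
\begin{equation}\label{tet-cor}
\Fill(\Sigma_M(p,r))\ge\Tet(p,r),\qquad\Fl_\eta(\Sigma_M(p,r))\ge\Sep_\eta(p,r).
\end{equation}
\end{lem}

\begin{proof}
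The cut locus of $p$ is closed and has volume zero. By the coarea inequality, for almost every $r$ the sphere $\partial B(p,r)$ has finite $\hm^{m-1}$ measure and meets the cut locus in an $\hm^{m-1}$-null set. The rest of the sphere is a smooth oriented hypersurface, and $\Sigma_M(p,r)$ is integration over it. Fix such an $r$; this choice does not depend on $q$.

Let $F=(\rho_{q_1},\dots,\rho_{q_{m-1}})$, defined on all of $Z$. By the area formula, for almost every $t$ the set $P=P(p,r,q,t)$ is finite. Moreover, the restriction of $F$ to the hypersurface has nonzero Jacobian at each point of $P$, and
\[
\langle\Sigma_M(p,r),F,t\rangle=\sum_{x\in P}\pm[x],
\]
where $[x]$ is the unit point mass at $x$. Writing $A_t,A'_t,W_t$ for the slices by $F$, we have
\[
\sum_{x\in P}\pm[x]=A_t+nA'_t\pm\partial W_t.
\]
We claim that $\min\{h,\eta\}\le\eta\,\mass(A_t)+\mass(W_t)$. If $A_t\ne0$, this holds because $\mass(A_t)\ge1$. Suppose that $A_t=0$ and $h>0$, and choose $x\in P$. For $0<s<h$, the sum of the coefficients of $\partial W_t$ in $\bar B(x,s)$ is congruent to $\pm1$ modulo $n$, and so is nonzero. By (F1), the slice $\langle W_t,\rho_x,s\rangle$ has mass at least one for almost every such $s$. Hence $\mass(W_t)\ge h$, which proves the claim.

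Integrating in $t$ gives \eqref{tet-flat}. Taking $A=A'=0$ and $\eta=2r$ gives the first inequality in \eqref{tet-cor}, and taking $A'=0$ gives the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Part (a) follows from \eqref{tet-cor} and Corollary~\ref{cor-fill}. Part (b) was proven in Example~\ref{ex-tree}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-gap}]
By \eqref{tet-cor}, $\mass(\Sigma_{M_j}(p,r))\ge\kappa r^{m-1}$ for almost every $r\le r_0$. So $\vol(B(p,r))\ge\kappa r^m/m$, and Lemma~\ref{lem-limit} applies.

For $n\ge2$, let $E_n\subset Y$ be the Borel set on which $T$ has weight $n$. Then $T=T\rstr(Z\setminus E_n)+nT'$ with $T'$ integer rectifiable. Let $p\in Y$, and choose $p_j\in M_j$ converging to $p$. Let $A_r$ and $A'_r$ be the slices of $T\rstr(Z\setminus E_n)$ and $T'$ by $\rho_p$. For almost every $r\le r_0$, Lemma~\ref{lem-limit}(iii) gives
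\[
\Sigma_{M_j}(p_j,r)=A_r+nA'_r+\partial W_j,\qquad\liminf_{j\to\infty}\mass(W_j)=0.
\]
By \eqref{tet-flat}, we have $\kappa r^{m-1}\le\mass(A_r)+\mass(W_j)/\eta(r)$ for all $j$. Therefore $\mass(A_r)\ge\kappa r^{m-1}$, and integration gives
\[
\|T\|(B(p,r)\setminus E_n)\ge\kappa r^m/m\qquad\text{for all }p\in Y,\ r\le r_0.
\]
This proves the mass bound and shows that $\set(T)=Y$. The bounds on $\hm^m(Y)$ follow from (F2). Finally, the restriction of $\|T\|$ to $Z\setminus E_n$ vanishes on $E_n$ but has positive density at every point of $E_n$. So $\hm^m(E_n)=0$ by (F2). As $n\ge2$ was arbitrary, the weight is one almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-two}]
Put $w_k=\sigma(R_k)R_k$ and $\eta_k=C(R_k)R_k$. Then $R_{k+1}\le R_k/2$, $\eta_k\le w_k$, and $w_{k+1}\le\sigma(R_k)R_{k+1}=\eta_k/2$. So \eqref{scales} holds. For almost every $r\in[R_k,2R_k]$, \eqref{tet-cor} and monotonicity give
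\[
\Fl_{\eta_k}(\Sigma_{M_j}(p,r))\ge\Sep_{\eta_k}(p,r)\ge\Sep_{C(r)r}(p,r)\ge w_k^{m-1}.
\]
The result follows from Theorem~\ref{thm-flat}.
\end{proof}

\end{document}
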